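\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\Xb}{\overline X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\arcosh}{arcosh}

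\title[Geodesic connectedness of compact space forms]{Geodesic connectedness of compact semi-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Lorentzian manifold of constant curvature is geodesically connected, and that so is every compact complete manifold of constant curvature in any other signature. The indefinite model spaces of non-zero curvature are not geodesically connected, and the classical results of Calabi--Markus and Wolf on their quotients require a finite fundamental group. We make no assumption on the deck group. In a closed anti-de Sitter manifold any two points are joined by spacelike geodesics of arbitrarily large length, because every Poincar\'e patch of the universal cover projects onto the whole manifold. The proof combines limits of null rays with a volume-expanding flow. As an application, we determine the compact locally symmetric Lorentzian manifolds all of whose finite covers are geodesically connected. An example shows that exceptions occur.
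\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $(M,g)$ be a compact connected semi-Riemannian manifold of constant sectional curvature. When $g$ is Riemannian, the Hopf--Rinow theorem says that $M$ is geodesically complete and \emph{geodesically connected}, that is, any two of its points are joined by a geodesic. For general indefinite metrics, neither property follows from compactness and neither implies the other; see the survey \cite{Sanchez01}. For Lorentzian metrics of constant curvature, completeness was recovered by Carri\`ere \cite{Carriere89} in the flat case and by Klingler \cite{Klingler96} in general. Here we recover the other half of the Hopf--Rinow theorem.

The flat case is immediate once completeness is known, since $M$ is then a quotient of an affine space. In non-zero curvature the indefinite model spaces are complete but not geodesically connected, so the answer depends on the deck group. Calabi and Markus \cite{CalabiMarkus62} proved that a quotient of de Sitter space is geodesically connected exactly when it is not time-orientable, and Wolf \cite{Wolf} extended their analysis to arbitrary index. As S\'anchez points out in \cite[Section~3]{Sanchez01}, these general results need the fundamental group to be finite. They therefore say nothing about compact indefinite space forms. Such manifolds exist: there are closed anti-de Sitter manifolds in every odd dimension, and there are examples of higher index \cite{Kulkarni81,KulkarniRaymond85,Salein00}.

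The usual variational and causal methods do not reach them either. Those methods give geodesic connectedness of compact static spacetimes \cite{Sanchez06} and of globally hyperbolic stationary spacetimes with a complete timelike Killing field and a complete Cauchy hypersurface \cite{CaFlSa08}. Anti-de Sitter space is not globally hyperbolic, and a compact quotient need not have any Killing field.

The difficulty can be seen in the model. Let $p,q\ge1$, and let $E=\R^p\oplus\R^{q+1}$ carry the form $\ip xx=|x_+|^2-|x_-|^2$. The quadric
\[
X=\{x\in E:\ip xx=-1\}\simeq\R^p\times S^q
\]
has curvature $-1$, index $q$ and isometry group $O(E)$. Its geodesics lie in planes through the origin. If $\ip xy<-1$, the points $x,y\in X$ are joined by a spacelike geodesic of length $\arcosh(-\ip xy)$. If $\ip xy\ge1$ and $y\ne-x$, no geodesic joins them. Thus quotients of $X/\{\pm1\}$ are trivially geodesically connected, while for other quotients one has to exclude that an entire orbit lies in an unreachable region. For $q=1$ the universal cover $\Xt$ of $X$ is anti-de Sitter space. In it, the points that cannot be reached from a given one fill infinitely many unbounded regions, stacked in time. A cocompact orbit is coarsely dense, but this is not enough, since its gaps can be much larger than the reachable region is thick.

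Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be a compact connected semi-Riemannian manifold of constant sectional curvature, which is either Lorentzian or geodesically complete. Then $(M,g)$ is geodesically connected. If $g$ is indefinite and has curvature $-1$, any two points of $M$ are joined by spacelike geodesics of arbitrarily large length.
\end{theorem}

We prove a stronger statement at infinity: every point at infinity of the model is spacelike separated from some point of every orbit. The points at infinity for which this fails form a closed invariant set. We renormalize a suitable null ray by deck transformations and obtain an invariant subset no two points of which are spacelike separated. This subset produces an open region of $M$ carrying a volume-expanding flow, which is impossible.

Several ingredients have precedents. Passing from a null ray to a null line by compactness is familiar from singularity theory \cite{Hawking67}. Flows of constant non-zero divergence are a standard tool in completeness proofs; see for instance \cite[Section~4]{AlloutHanounah25}. Null hyperplanes of closed anti-de Sitter manifolds were studied by Zeghib \cite{Zeghib98}. In index $q\ge2$ we also use the sharpness of cocompact actions, due to Kassel and Tholozan \cite{KasselTholozan24}, and two results on Anosov representations. The Lorentzian case needs none of these three.

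Section~\ref{flow} constructs the expanding flow. Section~\ref{ads} treats anti-de Sitter space, allowing a Riemannian factor, and shows that every Poincar\'e patch meets every orbit (Proposition~\ref{patch}). Section~\ref{higher} contains the corresponding statement in higher index (Proposition~\ref{halfspace}) and the proof of Theorem~\ref{main}. In Section~\ref{consequences} we show that a compact locally symmetric Lorentzian manifold and all its finite covers are geodesically connected, unless it has a Cahen--Wallach factor satisfying an explicit resonance condition (Corollary~\ref{symmetric}). Example~\ref{resonant} shows that this condition can be met.

\begin{remark}\label{normalization}
Multiplying $g$ by a non-zero constant does not change its geodesics. Definite metrics and complete flat metrics are geodesically connected, and by \cite{Carriere89,Klingler96} the manifold in Theorem~\ref{main} is always complete. We may therefore assume that $g$ is indefinite, complete and of curvature $-1$. Then $M=\Gamma\backslash\Xt$ if $q=1$ and $M=\Gamma\backslash X$ if $q\ge2$, where $\Gamma$ is a group of isometries acting freely, properly and cocompactly \cite{Wolf}.
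\end{remark}

\section{A volume-expanding flow}\label{flow}

Both cases of Theorem~\ref{main} will end in a contradiction with the following observation.

\begin{lemma}\label{volume}
Let $\Gamma$ act freely, properly and isometrically on a semi-Riemannian manifold, with compact quotient. Let $W$ be a non-empty open set, invariant under a subgroup $\Gamma_*$, such that $\gamma W\cap W=\emptyset$ for $\gamma\notin\Gamma_*$. Then no embedding $\Psi\colon W\to W$ commuting with $\Gamma_*$ multiplies the volume by a constant greater than $1$.
\end{lemma}

\begin{proof}
The manifold $\Gamma_*\backslash W$ is an open subset of the compact quotient, so its volume is positive and finite. The map $\Psi$ would induce an injective map of it into itself whose image has larger volume.
\end{proof}

The expanding maps come from convex cones of null vectors. The map $\nu$ below is the logarithmic gradient of the Koszul--Vinberg characteristic function \cite{Vinberg63}.

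\begin{lemma}\label{expand}
Let $N\subset E$ be a totally isotropic subspace of dimension $m\ge1$. Let $\mathcal C\subset N$ be a closed convex cone which spans $N$ and contains no line. Then
\[
U=\{x\in X:\ip x\xi<0\text{ for all }\xi\in\mathcal C\setminus\{0\}\}
\]
is open and non-empty, and carries a one-parameter group of diffeomorphisms $(\Phi_\lambda)_{\lambda>0}$ with the following properties. The map $\Phi_\lambda$ commutes with every element of $O(E)$ preserving $\mathcal C$, and multiplies the volume by $\lambda^{p+q-1}$. If $\mathcal C$ is the ray spanned by $e$, then
\begin{equation}\label{rayflow}
\Phi_\lambda(x)=\lambda x+\frac{\lambda-\lambda^{-1}}{2\ip xe}\,e.
\end{equation}
\end{lemma}

\begin{proof}
Let $\widehat U$ be the set of $x\in E$ such that $\ip x\cdot$ is negative on $\mathcal C\setminus\{0\}$. It is open, and non-empty because $\mathcal C$ contains no line. If $x\in\widehat U$ and $\xi\in\mathcal C\setminus\{0\}$, the line $x+\R\xi$ lies in $\widehat U$, and the quadratic form is a non-constant affine function on it. Hence $U=\widehat U\cap X$ is non-empty.

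Fix a Lebesgue measure on $N$ and set, for $x\in\widehat U$,
\[
\chi(x)=\int_{\mathcal C}\exp\ip x\xi\,d\xi,\qquad
\nu(x)=\frac1{\chi(x)}\int_{\mathcal C}\xi\,\exp\ip x\xi\,d\xi\in N.
\]
The map $\nu$ is smooth and does not depend on the choice of the measure. It is therefore equivariant under the elements of $O(E)$ preserving $\mathcal C$. Since $N$ is isotropic and $\chi$ is homogeneous of degree $-m$,
\begin{equation}\label{nu}
\nu(x+\xi)=\nu(x)\quad(\xi\in N),\qquad \nu(\lambda x)=\lambda^{-1}\nu(x),\qquad \ip x{\nu(x)}=-m.
\end{equation}
Define
\[
\Phi_\lambda(x)=\lambda x-\frac{\lambda-\lambda^{-1}}{2m}\,\nu(x).
\]
By \eqref{nu}, $\Phi_\lambda$ maps $U$ into $U$ and $\Phi_\lambda\Phi_\mu=\Phi_{\lambda\mu}$. For a ray, $\nu(x)=-e/\ip xe$, which gives \eqref{rayflow}.

In the time $\log\lambda$, the generator of the flow is $V(x)=x-\nu(x)/m$. The differential of $\nu$ takes values in $N$ and vanishes on $N$, so its trace is zero. Hence $\tr dV_x=p+q+1$. Moreover $dV_x(x)=x+\nu(x)/m$. As $x$ is a timelike unit normal to $X$,
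\[
\operatorname{div}_XV=\tr dV_x+\ip{dV_x(x)}{x}=(p+q+1)-2.\qedhere
\]
\end{proof}

\section{Poincar\'e patches of anti-de Sitter quotients}\label{ads}

In this section $q=1$. Let $D=\{u=(u_0,u')\in S^p:u_0>0\}$ be the open hemisphere, let $d$ be the spherical distance, and put
\[
\Xt=D\times\R,\qquad \Xb=\overline D\times\R,\qquad \partial\Xt=\partial D\times\R.
\]
We write $t(a)$ for the second component of $a\in\Xb$. For $a=(u,s)$ set $\hat a=(u',\cos s,\sin s)\in E$. If $b=(v,t)$, then
\begin{equation}\label{product}
\ip{\hat a}{\hat b}=\cos d(u,v)-u_0v_0-\cos(t-s).
\end{equation}
The map $\pr(a)=\hat a/u_0$ is the universal covering $\Xt\to X$, and it pulls the metric back to $(g_{S^p}-dt^2)/u_0^2$. Likewise, $a\mapsto\R_+\hat a$ is a covering of $\Xb$ onto the set of rays on which the quadratic form is non-positive. Each isometry of $\Xt$ covers an element of $O(E)$, and hence extends to a homeomorphism of $\Xb$.

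On $\Xb$ we use the relations
\[
a\le b\iff t-s\ge d(u,v),\qquad\qquad a\ll b\iff t-s>d(u,v).
\]
The first is a partial order, and it is the closure of the causal relation of $\Xt$. The second is the interior of the first. Both are therefore preserved by the isometries which preserve the time orientation. We call $a,b$ \emph{comparable} if $a\le b$ or $b\le a$, and \emph{acausal} otherwise. Being acausal is an open condition.

The isometry
\[
\zeta(u_0,u',t)=(u_0,-u',t+\pi)
\]
generates the group of lifts of $\pm\mathrm{id}$. This group is normal and infinite cyclic, and $\zeta$ moves each point of $\Xt$ into its future. So $\zeta$ commutes with every isometry preserving the time orientation.

\begin{definition}
The \emph{Poincar\'e patch} $P(\xi)$ of $\xi\in\partial\Xt$ is the set of points of $\Xt$ which are acausal to $\xi$.
\end{definition}

We collect three standard facts.

\begin{lemma}\label{model}
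Let $\xi\in\partial\Xt$ and $e=\hat\xi$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item For each $a\in\Xb$, exactly one of the relations $a\le\xi$ and $\zeta^{-1}\xi\ll a$ holds.
\item Acausal points $a,b\in\Xt$ are joined by a spacelike geodesic of length $\arcosh(-\ip{\pr a}{\pr b})$.
\item The map $\pr$ identifies $P(\xi)$ with $\{x\in X:\ip xe<0\}$. The points of $\Xb$ acausal to $\xi$ have global coordinates $(w,r)\in\R^p\times[0,+\infty)$ in which $P(\xi)=\{r>0\}$ and the flow \eqref{rayflow} is $\Phi_\lambda(w,r)=(w,r/\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spatial components $u$ and $-u$ of $\xi$ and $\zeta^{-1}\xi$ are antipodal, so $d(v,-u)=\pi-d(v,u)$ for all $v$.

(b) By homogeneity assume $a=(u,0)$, with $u$ the pole of $D$. For $b=(v,t)$, \eqref{product} gives $\ip{\pr a}{\pr b}=-\cos t/\cos d(u,v)$. Hence the set $\{|t|<d(u,v)\}$ is mapped bijectively onto $\{x\in X:\ip{\pr a}x<-1\}$. The spacelike geodesics issuing from $\pr a$ sweep out the latter set, and their lifts at $a$ run in the former.

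(c) By \eqref{product}, $a\mapsto\R_+\hat a$ maps the points acausal to $\xi$ homeomorphically onto the rays $\R_+x$ with $\ip xx\le0$ and $\ip xe<0$. Choose a null vector $e'$ with $\ip e{e'}=-1$. Each such ray contains exactly one vector
\[
x(w,r)=e'+w+\tfrac12\bigl(\ip ww+r^2\bigr)e,\qquad w\in\{e,e'\}^\perp\simeq\R^p,\quad r\ge0.
\]
We have $\ip{x(w,r)}{x(w,r)}=-r^2$. Substituting $x(w,r)/r$ in \eqref{rayflow} gives the formula for $\Phi_\lambda$.
\end{proof}

For the rest of the section, $Y$ is a complete connected Riemannian manifold, possibly a point, and
\[
\Gamma\subset\Isom(\Xt)\times\Isom(Y)
\]
acts freely, properly and cocompactly on $\Xt\times Y$ and preserves the time orientation. We let $\Gamma$ act on $\Xb$ through the first factor.

\begin{lemma}\label{unbounded}
The function $t$ is unbounded from above and from below on every orbit of $\Gamma$ in $\Xb$.
\end{lemma}

\begin{proof}
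Fix $a\in\Xb$ and a compact set $A\subset\Xt$ with $\Gamma A=\Xt$. There is $j\ge0$ such that $\zeta^{-j}a\le z\le\zeta^ja$ for all $z\in A$. Given $z\in\Xt$, choose $\gamma$ with $z\in\gamma A$. Then $\zeta^{-j}\gamma a\le z\le\zeta^j\gamma a$, so $|t(\gamma a)-t(z)|\le j\pi$.
\end{proof}

The next lemma turns a null ray into a complete null line, keeping track of both endpoints.

\begin{lemma}\label{ray}
Let $z=(u,t)\in\Xt$ and $\xi=(v,s)\in\partial\Xt$ satisfy $s-t=d(u,v)$. Then there are $\gamma_n\in\Gamma$ and $\eta\in\partial\Xt$ such that
\[
\gamma_n\xi\to\eta,\qquad \gamma_nz\to\zeta^{-1}\eta.
\]
\end{lemma}

\begin{proof}
The minimizing arc from $u$ to $v$ lies in $D$, except for its endpoint. It lifts to a null ray from $z$ to $\xi$. Take points $z_n\in\Xt$ on this ray with $z_n\to\xi$, and fix $o\in Y$. By cocompactness, after passing to a subsequence, there are $\gamma_n\in\Gamma$ such that $\gamma_n(z_n,o)$ converges to a point $(z_\infty,o_\infty)\in\Xt\times Y$.

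Since $z_n$ leaves every compact subset of $\Xt$, the sequence $\gamma_n$ leaves every finite subset of $\Gamma$. By properness, $\gamma_n(z,o)$ leaves every compact set. As $\gamma_no$ converges, $\gamma_nz$ leaves every compact subset of $\Xt$.

Any two of the points $\gamma_nz\le\gamma_nz_n\le\gamma_n\xi$ are related by $\le$ but not by $\ll$. Their time differences thus equal their spatial distances, and are at most $\pi$. Along a subsequence, $\gamma_nz\to\alpha$ and $\gamma_n\xi\to\eta$, with $\alpha,\eta\in\partial\Xt$. Applying $d$ to spatial components, we get
\[
d(\alpha,z_\infty)+d(z_\infty,\eta)=t(\eta)-t(\alpha)=d(\alpha,\eta).
\]
So a minimizing arc between two points of the equator $\partial D$ passes through a point of $D$. This forces the two points to be antipodal. Then $t(\eta)-t(\alpha)=\pi$, and $\alpha=\zeta^{-1}\eta$.
\end{proof}

\begin{proposition}\label{patch}
For every $y\in\Xt$ and every $\xi\in\partial\Xt$, the orbit $\Gamma y$ meets $P(\xi)$.
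\end{proposition}

\begin{proof}
Let $Z$ be the set of points of $\partial\Xt$ which are comparable with every point of $\Gamma y$. It is closed and $\Gamma$-invariant. We assume $Z\ne\emptyset$ and derive a contradiction.

\smallskip
\emph{Step 1: some point of $Z$ is comparable with all points of $Z$.} Fix $\xi_0\in Z$ and split the orbit into
\[
B^-=\{b\in\Gamma y:b\le\xi_0\},\qquad B^+=\{b\in\Gamma y:\xi_0\le b\}.
\]
Both sets are non-empty by Lemma~\ref{unbounded}. Hence
\[
Z_0=\{\eta\in\partial\Xt:b\le\eta\le b'\text{ for all }b\in B^-,\ b'\in B^+\}
\]
is a compact subset of $Z$ containing $\xi_0$. We claim that
\begin{equation}\label{cut}
\text{if $\eta\in Z$ is acausal to some $\xi\in Z_0$, then $\eta\in Z_0$.}
\end{equation}
Indeed, let $b\in B^-$. If $\eta\le b$, then $\eta\le\xi$, which is false. Since $\eta$ and $b$ are comparable, $b\le\eta$. The argument for $B^+$ is symmetric.

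Now fix $u\in D$ and put
\[
\bar t=\max\{s-d(u,v):(v,s)\in Z_0\},\qquad z=(u,\bar t).
\]
Let $\xi\in Z_0$ realize the maximum. Then $z$ and $\xi$ satisfy the hypothesis of Lemma~\ref{ray}, and
\begin{equation}\label{horizon}
\text{there is no $\eta\in Z_0$ with $z\ll\eta$.}
\end{equation}
Choose $\gamma_n$ and $\eta_*$ with $\gamma_n\xi\to\eta_*$ and $\gamma_nz\to\zeta^{-1}\eta_*$. Note that $\eta_*\in Z$.

Suppose that $\eta\in Z$ is acausal to $\eta_*$. For large $n$ it is acausal to $\gamma_n\xi$, so $\gamma_n^{-1}\eta\in Z_0$ by \eqref{cut}. By \eqref{horizon}, the relation $\gamma_nz\ll\eta$ fails. Since $\ll$ is open, $\zeta^{-1}\eta_*\ll\eta$ fails as well. Lemma~\ref{model}(a) then gives $\eta\le\eta_*$, a contradiction. Thus $\eta_*$ is comparable with every point of $Z$.

\smallskip
\emph{Step 2: a region disjoint from its translates.} Let $\mathcal K$ be the set of points of $Z$ comparable with all points of $Z$. It is closed, invariant and totally ordered, and it is non-empty by Step~1. By Lemma~\ref{unbounded}, it contains points preceding $y$ and points following $y$. As it is closed, there are a greatest $\xi^-\in\mathcal K$ with $\xi^-\le y$ and a least $\xi^+\in\mathcal K$ with $y\le\xi^+$. These are distinct because $y\notin\partial\Xt$. Every point of $\mathcal K$ is comparable with $y$, so $\xi^-$ and $\xi^+$ are consecutive in $\mathcal K$.

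Let $\Gamma_*$ be the subgroup fixing both $\xi^-$ and $\xi^+$, and set
\[
R=\{a\in\Xb:\xi^-\ll a,\ \xi^+\not\le a\}.
\]
This is an open $\Gamma_*$-invariant subset of $\Xb$. If $\gamma\notin\Gamma_*$, then $\gamma\xi^-,\gamma\xi^+$ is a different pair of consecutive points of $\mathcal K$. So either $\xi^+\le\gamma\xi^-$ or $\gamma\xi^+\le\xi^-$. In both cases
\begin{equation}\label{disjoint}
\gamma R\cap R=\emptyset.
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} Write $\xi^-=(v,s)$ and consider $\eta_\varepsilon=(v,s+\varepsilon)$ with $0<\varepsilon<\pi$. This point is acausal to $\zeta\xi^-$ and satisfies $\xi^-\ll\eta_\varepsilon$. Since $\xi^+\not\le\xi^-$ and $\le$ is closed, $\eta_\varepsilon\in R$ for small $\varepsilon$. In the coordinates of Lemma~\ref{model}(c) for the patch $P(\zeta\xi^-)$, the point $\eta_\varepsilon$ lies on $\{r=0\}$. Therefore $R$ contains a non-empty open box
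\[
O=\{(w,r):w\in\Omega,\ 0<r<\delta\},
\]
and $\Phi_2(O)\subset O$.

The group $\Gamma_*$ fixes $\zeta\xi^-$. Thus it preserves $P(\zeta\xi^-)$ and, by Lemma~\ref{expand}, commutes with $\Phi_2$ there. Put $W=(\Gamma_*O)\times Y$. By \eqref{disjoint}, $\gamma W\cap W=\emptyset$ for $\gamma\notin\Gamma_*$. The map $\Phi_2\times\mathrm{id}$ embeds $W$ in itself, commutes with $\Gamma_*$, and multiplies the volume by $2^p$. This contradicts Lemma~\ref{volume}.
\end{proof}

\begin{proposition}\label{adsconnected}
Any two points of $\Gamma\backslash(\Xt\times Y)$ are joined by spacelike geodesics of arbitrarily large length.
\end{proposition}

\begin{proof}
Let $(x,o)$ and $(y,o')$ be lifts of the two points. Lemma~\ref{ray}, applied to any future null ray issuing from $x$, gives $\gamma_n\in\Gamma$ such that $\gamma_nx$ converges to a point $\xi\in\partial\Xt$. By Proposition~\ref{patch}, there is $\delta\in\Gamma$ with $\delta y\in P(\xi)$. For large $n$ the points $\gamma_nx$ and $\delta y$ are acausal.

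We have $\ip{\hat\xi}{\pr(\delta y)}<0$, and the coordinate $u_0$ of $\gamma_nx$ tends to $0$. Hence
\[
\ip{\pr(\gamma_nx)}{\pr(\delta y)}\to-\infty.
\]
By Lemma~\ref{model}(b), $\gamma_nx$ and $\delta y$ are joined by spacelike geodesics whose lengths diverge. Pair each of them with a geodesic of $Y$ from $\gamma_no$ to $\delta o'$, both parametrized on $[0,1]$, and project to the quotient.
\end{proof}

\section{Higher index and proof of Theorem~\ref{main}}\label{higher}

In this section $\Gamma\subset O(E)$ acts freely, properly and cocompactly on $X$. We write $|\cdot|$ for the Euclidean norm of $E$, and $\sigma_1(h)\ge\sigma_2(h)\ge\cdots$ for the singular values of a linear map $h$. We put $k=q+1$ and $S=X\cap\R^{q+1}$, the unit sphere of the negative summand.

If $p\le q$, then $h\R^{q+1}\cap\R^{q+1}\ne\{0\}$ for every $h\in O(E)$, that is,
\begin{equation}\label{CM}
hS\cap S\ne\emptyset.
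\end{equation}
By properness $\Gamma$ would then be finite, and could not act cocompactly. This is the argument of Calabi--Markus and Wolf. Hence $p\ge k$.

Choose a Euclidean orthonormal system of null vectors $e_1^\pm,\dots,e_k^\pm$ with $\ip{e_i^+}{e_j^-}=-\delta_{ij}$ and $\ip{e_i^\pm}{e_j^\pm}=0$, adapted to the splitting of $E$. The Cartan decomposition writes each $h\in O(E)$ as $h=\kappa a\kappa'$. Here $\kappa,\kappa'\in O(p)\times O(k)$, $ae_i^\pm=\sigma_i(h)^{\pm1}e_i^\pm$, and $a$ is the identity on the orthogonal complement of these vectors, which is positive definite. In particular $\sigma_k(h)\ge1\ge\sigma_{k+1}(h)$.

Let $z\in X$, and let $\alpha^\pm\in\R^k$ be the components of $\kappa'z$ along the $e_i^\pm$. The equation $\ip zz=-1$ gives $2\alpha^+\cdot\alpha^-\ge1$, so $|\alpha^+|\ge1/(2|z|)$. Therefore
\begin{equation}\label{singular}
|hz|\ge\frac{\sigma_k(h)}{2|z|}\qquad\text{for all }h\in O(E),\ z\in X.
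\end{equation}

The following lemma is a special case of the sharpness theorem of Kassel and Tholozan \cite{KasselTholozan24}. We include a proof, which is short in this case.

\begin{lemma}\label{sharp}
The group $\Gamma$ is finitely generated, and there are $c,C>0$ such that $\sigma_k(\gamma)\ge C^{-1}\exp(c|\gamma|)$ for all $\gamma\in\Gamma$, where $|\gamma|$ is the word length.
\end{lemma}

\begin{proof}
Fix $x_0\in S$ and a compact set $A\subset O(E)$ with $\Gamma Ax_0=X$. Let $L\ge1$ bound the operator norms of the inverses of the elements of $A$, and put $r_0=4L$. By properness, there is a finite set $F\subset\Gamma$ such that $FAx_0$ contains $\{x\in X:|x|\le r_0\}$.

Write $\gamma=\kappa a\kappa'$ and $\sigma=\sigma_k(\gamma)$. For $1\le r\le\sigma$, the point
\[
x_r=\kappa'^{-1}(r^{-1}e_k^++re_k^-)/\sqrt2
\]
belongs to $X$ and satisfies $|x_r|\le r$ and $|\gamma x_r|\le\sigma/r$. Taking $r=\sigma$ and using properness, we see that only finitely many $\gamma$ have $\sigma\le r_0$. If $\sigma>r_0$, write $x_{r_0}=\delta hx_0$ with $\delta\in F$ and $h\in A$. By \eqref{singular},
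\[
\sigma_k(\gamma\delta)\le L\,\sigma_k(\gamma\delta h)\le2L\,|\gamma x_{r_0}|\le\sigma/2.
\]
By induction, $\gamma$ is a product of at most $1+\log_2\sigma_k(\gamma)$ elements of a fixed finite set.
\end{proof}

Call a representation $\rho$ of a finitely generated group on a real vector space \emph{$k$-dominated} if there are $c,C>0$ such that
\[
\sigma_k(\rho(\gamma))/\sigma_{k+1}(\rho(\gamma))\ge C^{-1}\exp(c|\gamma|)\qquad\text{for all }\gamma.
\]
We use two published results.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=1.2cm]
\item A representation is $k$-dominated if and only if the group is word hyperbolic and the representation is $P_k$-Anosov \cite{BPS19,KLP18}.
\item A representation of a word hyperbolic group is $P_k$-Anosov if and only if its semisimplification is \cite[Proposition~1.8]{GGKW17}.
\end{enumerate}
They serve only to exclude the following degenerate configuration.

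\begin{lemma}\label{isotropic}
If $N\ne\{0\}$ is a $\Gamma$-invariant totally isotropic subspace of $E$, then $N^\perp\cap X=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $z\in N^\perp\cap X$, and let $m=\dim N$. The space $E'=N^\perp/N$ has signature $(p-m,k-m)$. The image $\bar z$ of $z$ satisfies $\ip{\bar z}{\bar z}=-1$, so $k'=k-m\ge1$. Let $\rho'$ be the representation of $\Gamma$ on $E'$, and let $\rho_0$ be the block diagonal representation on
\[
N\oplus E'\oplus(E/N^\perp),\qquad E/N^\perp\simeq N^*.
\]
It has the same semisimplification as $E$. By Lemma~\ref{sharp}, the representation on $E$ is $k$-dominated. By (A) and (B), so is $\rho_0$.

Give $N$ and $N^*$ dual Euclidean norms, and give $E'$ a Euclidean norm adapted to its quadratic form. The singular values of $\rho_0(\gamma)$ are then symmetric under inversion. There are at least $2k$ of them, so $\sigma_{k+1}\ge\sigma_k^{-1}$. It follows that $\sigma_k(\rho_0(\gamma))\to+\infty$ as $|\gamma|\to\infty$. At most $m$ singular values on $N\oplus N^*$ exceed $1$. Consequently $\sigma_{k'}(\rho'(\gamma))\to+\infty$, and \eqref{singular}, applied in $E'$, yields
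\begin{equation}\label{escape}
|\rho'(\gamma)\bar z|\to+\infty\qquad\text{as }|\gamma|\to\infty.
\end{equation}

On the other hand, take $\xi\in N\setminus\{0\}$. The points $z+n\xi$ lie in $X$, so there are $\gamma_n\in\Gamma$ such that $\gamma_n(z+n\xi)$ is bounded. Necessarily $|\gamma_n|\to\infty$. The image of $\gamma_n(z+n\xi)$ in $E'$ is $\rho'(\gamma_n)\bar z$, which contradicts \eqref{escape}.
\end{proof}

We can now prove the counterpart of Proposition~\ref{patch}.

\begin{proposition}\label{halfspace}
For every $y\in X$ and every null vector $\xi\ne0$, there is $\gamma\in\Gamma$ with $\ip\xi{\gamma y}<0$.
\end{proposition}

\begin{proof}
Let $\Gamma$ act on the Euclidean unit null vectors by $\eta\mapsto\gamma\eta/|\gamma\eta|$. If the statement fails for $\xi$, the compact invariant set
\[
\{\eta:|\eta|=1,\ \ip\eta\eta=0,\ \ip\eta{\gamma y}\le0\text{ for all }\gamma\in\Gamma\}
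\]
contains $-\xi/|\xi|$. Let $Z$ be a minimal non-empty closed invariant subset of it.

The continuous function $f(x)=\max_{\eta\in Z}\ip x\eta$ satisfies $f(y)\le0\le f(-y)$. Since $X$ is connected, $f$ vanishes at some $z\in X$. Thus $\ip z{\eta_0}=0$ for some $\eta_0\in Z$, and by invariance of $Z$,
\begin{equation}\label{support}
\ip{\gamma z}\eta\le0\qquad\text{for all }\gamma\in\Gamma,\ \eta\in Z.
\end{equation}

Fix $\epsilon\in\{1,-1\}$. The points $z+\epsilon n\eta_0$ lie in $X$. Choose $\gamma_n\in\Gamma$ such that $z_n=\gamma_n(z+\epsilon n\eta_0)$ is bounded. The sequence $\gamma_n$ leaves every finite set, so by properness
\[
\gamma_nz=z_n-\epsilon n\,\gamma_n\eta_0
\]
tends to infinity. Along a subsequence, $\gamma_n\eta_0/|\gamma_n\eta_0|$ converges to some $\eta_\epsilon\in Z$, and then $\gamma_nz/|\gamma_nz|\to-\epsilon\eta_\epsilon$. By \eqref{support}, $\eta_\epsilon$ belongs to
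\[
Z_\epsilon=\{\eta'\in Z:\epsilon\ip{\eta'}\eta\ge0\text{ for all }\eta\in Z\}.
\]
This set is closed and invariant, so $Z_\epsilon=Z$ by minimality. Using both signs, we conclude that $N=\operatorname{span}Z$ is totally isotropic.

Let $\mathcal C\subset N$ be the closed convex cone generated by $Z$. It is $\Gamma$-invariant, and $\ip y\cdot\le0$ on it. The subspace $\mathcal C\cap(-\mathcal C)$ is therefore invariant, isotropic and orthogonal to $y$. By Lemma~\ref{isotropic} it is zero, so $\mathcal C$ contains no line. Lemma~\ref{expand} now provides a non-empty $\Gamma$-invariant open set $U$ and a diffeomorphism $\Phi_2$ of $U$ which commutes with $\Gamma$ and multiplies the volume by $2^{p+q-1}$. This contradicts Lemma~\ref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{normalization}, it suffices to prove the last assertion for compact quotients of $\Xt$, when $q=1$, and of $X$, when $q\ge2$.

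Let $q=1$. The subgroup of $\Gamma$ preserving the time orientation has index at most two, so it is cocompact. Apply Proposition~\ref{adsconnected} to it, with $Y$ a point, and project the geodesics to $M$.

Let $q\ge2$ and $x,y\in X$. The group $\Gamma$ is infinite and acts properly. Hence there are $\gamma_n\in\Gamma$ such that $|\gamma_nx|\to+\infty$ and $\gamma_nx/|\gamma_nx|$ converges to a null vector $\xi$. By Proposition~\ref{halfspace}, $\ip\xi{\delta y}<0$ for some $\delta\in\Gamma$. Then $\ip{\gamma_nx}{\delta y}\to-\infty$. For large $n$, the points $\gamma_nx$ and $\delta y$ are joined by a spacelike geodesic of length $\arcosh(-\ip{\gamma_nx}{\delta y})$, and these lengths diverge.
\end{proof}

\section{Consequences and examples}\label{consequences}

The Riemannian factor allowed in Section~\ref{ads} lets us pass from constant curvature to locally symmetric spaces. Let $M$ be a compact connected locally symmetric Lorentzian manifold. Allout and Hanounah \cite{AlloutHanounah25} proved that $M$ is geodesically complete. By the classification of Cahen and Wallach \cite{CahenWallach70}, its universal cover is a product $L\times Y$, with $Y$ a Riemannian symmetric space. Up to scale, $L$ is $(\R,-dt^2)$, a simply connected de Sitter or anti-de Sitter space, or a Cahen--Wallach space
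\begin{equation}\label{CW}
\Bigl(\R^{n+2},\ 2\,du\,dv+\sum_{i=1}^n\lambda_ix_i^2\,du^2+\sum_{i=1}^ndx_i^2\Bigr),\qquad n\ge1,\quad\lambda_i\ne0.
\end{equation}

In the last case, the nilpotent part of the curvature operator of $L\times Y$ is, up to sign, $\sum_i\lambda_i(du\wedge dx_i)\otimes(du\wedge dx_i)$. This tensor is preserved by isometries and determines $du$ up to sign. So every isometry satisfies $u\circ\gamma=\pm u+c$. Let $T\subset\R$ be the group of the constants $c$ for which some deck transformation satisfies $u\circ\gamma=u+c$. It is non-trivial because $M$ is compact.

\begin{definition}
We call $M$ \emph{resonant} if $L$ is a Cahen--Wallach space, $T=a\Z$ is discrete, and $a\sqrt{-\lambda_j}\in\pi\Q$ for some $j$ with $\lambda_j<0$.
\end{definition}

\begin{corollary}\label{symmetric}
Let $M$ be a compact connected locally symmetric Lorentzian manifold. The following are equivalent:
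\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1.2cm]
\item $M$ and all its connected finite covers are geodesically connected;
\item $M$ is not resonant.
\end{enumerate}
\end{corollary}

\begin{proof}
If $L=(\R,-dt^2)$, the universal cover is already geodesically connected.

Suppose that $L$ has constant non-zero curvature. The image of a timelike vector $(v_1,v_2)$ under the curvature endomorphisms of $L$ spans $v_1^\perp\subset TL$, and a second application gives all of $TL$. So $TL$ is the smallest holonomy-invariant subspace containing a timelike vector. Hence the deck group lies in $\Isom(L)\times\Isom(Y)$.

If $L$ is anti-de Sitter, Proposition~\ref{adsconnected} gives (i), after passing to the time-orientable cover. The same holds if $L$ is the two-dimensional de Sitter space, whose isometries and geodesics are those of $\Xt$ with $p=1$.

De Sitter spaces of higher dimension do not occur. Such a space is $X$ with $p=1$, $q\ge2$ and the opposite metric. Take $z_n\to\infty$ in $X$ and $o\in Y$, and choose deck transformations $\gamma_n$ such that $\gamma_n(z_n,o)$ is bounded. They leave every finite set. By \eqref{CM}, however, all the sets $\gamma_n(S\times\{o\})$ meet a fixed compact set, which contradicts properness.

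It remains to consider \eqref{CW}. Put $\omega_j=\sqrt{-\lambda_j}$ when $\lambda_j<0$. Along a geodesic parametrized on $[0,1]$, $\dot u$ equals the increment $\Delta u$, and
\begin{equation}\label{CWgeo}
\ddot x_i=\lambda_i(\Delta u)^2x_i,\qquad \dot v+\Delta u\sum_i\lambda_ix_i^2=\mathrm{const}.
\end{equation}
The constant can be chosen to produce any increment of $v$. Therefore two points of $L\times Y$ are joined by a geodesic whenever $\Delta u$ lies outside the closed discrete set
\[
\mathcal R=\bigcup_{\lambda_j<0}\frac{\pi}{\omega_j}\,(\Z\setminus\{0\}).
\]

Assume that $M$ is not resonant. For a finite cover, $T$ is replaced by a subgroup $T'$ of finite index, and it suffices to show that no coset of $T'$ is contained in $\mathcal R$. This is clear if $T'$ is dense. Otherwise $T=a\Z$ with $a\omega_j\notin\pi\Q$ for all $j$. Then each coset is infinite and meets each set $(\pi/\omega_j)\Z$ at most once. This proves (i).

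Assume now that $M$ is resonant, and choose an integer $l\ge1$ with $la\omega_j\in2\pi\Z$. The deck transformations with $u\circ\gamma-u\in la\Z$ form a subgroup $\Gamma'$ of finite index. Fix a point $z$ with $u(z)=0$, and let $H=\{u=\pi/\omega_j\}$. For $\gamma\in\Gamma'$, the value of $\omega_ju$ on $\gamma H$ is an odd multiple of $\pi$. By \eqref{CWgeo}, every geodesic from $z$ to $\gamma H$ ends at a point where $x_j=-x_j(z)$. So the points of $\gamma H$ reached from $z$ form a set of measure zero in $\gamma H$. Since $\Gamma'$ is countable, some point of $H$ has no $\Gamma'$-translate reached from $z$. The finite cover defined by $\Gamma'$ is thus not geodesically connected.
\end{proof}

\begin{example}\label{resonant}
Resonant manifolds are found among the known compact quotients of oscillator groups \cite{MedinaRevoy85,KathOlbrich19}. On $\R^4$ consider
\[
g=2\,du\,(dv+x\,dy)+dx^2+dy^2.
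\]
Replacing $v$ by $v+xy/2$ and rotating the $(x,y)$-plane by the angle $u/2$ puts $g$ in the form \eqref{CW}, with $\lambda_1=\lambda_2=-1/4$. The isometries
\[
(u,v,x,y)\mapsto(u+4\pi l,\ v-ay+c,\ x+a,\ y+b),\qquad l,a,b,c\in\Z,
\]
act freely, properly and cocompactly, and $T=4\pi\Z$. So the quotient is resonant.

The obstruction can be seen directly. The geodesic equations give $\ddot x=\dot u\dot y$ and $\ddot y=-\dot u\dot x$, with $\dot u$ constant. If $\Delta u\in2\pi+4\pi\Z$, the point $(x,y)$ returns to its initial position at parameter $1$. Hence the images of $(0,0,0,0)$ and $(2\pi,0,\frac12,0)$ are not joined by a geodesic. Constant curvature in Theorem~\ref{main} therefore cannot be weakened to local symmetry.
\end{example}

\begin{remark}
Compactness cannot be replaced by the assumption that the fundamental group is infinite. For $q=1$, the quadric $X$ is complete, has fundamental group $\Z$, and is not geodesically connected. We do not classify the non-compact geodesically connected space forms. Our proofs use compactness both through finiteness of the volume and through the recurrence of individual null rays. In particular, they do not cover non-compact quotients of finite volume.
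\end{remark}

\end{document}
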